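\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fst}{\mathfrak{st}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}

\begin{document}

\title[Superrigidity over arbitrary rings]{The superrigidity problem for elementary groups over arbitrary rings}
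\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the proalgebraic completion, over an algebraically closed field $K$ of characteristic $0$, of the elementary group $E_n(R)$ for every associative ring $R$ and every $n\geq 3$. Each finite dimensional representation is the product of one with finite image and a rational representation of an explicit central extension of $E_n(B)$, where $B$ is a finite dimensional quotient of $R\otimes K$. For free rings the central extension can be dropped. We also prove a tensor product theorem for the irreducible representations in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves, in characteristic $0$, the \emph{superrigidity problem for elementary groups: Given an associative ring $R$ and an integer $n\geq 3$, how are the finite dimensional representations of $E_n(R)$ obtained from those of $R$?} The question goes back to Bass, Milnor and Serre \cite{BMS} for rings of integers and to Borel and Tits \cite{BT} for fields. A basic case is that of the noncommutative universal lattice $E_n(\Z\langle t_1,\ldots,t_k\rangle)$, which maps onto $E_n(R)$ whenever $R$ has $k$ generators.

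We first set up the objects in terms of which the answer is given. Rings are associative and have an identity, $n\geq 3$ is a fixed integer, and $K$ is an algebraically closed field of characteristic $p\geq 0$. Representations are finite dimensional over $K$, and no continuity is assumed. Algebraic groups are affine and are identified with their $K$-points. The \emph{proalgebraic completion} of a group $\Gamma$ is the inverse limit $\Gamma^{\mathrm{alg}}$ of the algebraic groups receiving a homomorphism from $\Gamma$ with Zariski dense image; its rational representations are exactly the representations of $\Gamma$ (see \cite{BLMM}). We write $\widehat\Gamma$ for the profinite completion.

The Steinberg group $St_n(R)$ maps onto $E_n(R)$ with kernel $K_2(n,R)$. In order to treat the two groups together we put
\[
\Gamma:=St_n(R)/Z,
\]
where $Z$ is any normal subgroup of $St_n(R)$ contained in $K_2(n,R)$. Let $\cB$ be the inverse system of finite dimensional quotient algebras of $R_K:=R\otimes_\Z K$, and let $\cM$ be the set of isomorphism classes of finite dimensional simple $R_K$-modules.

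Suppose that $p=0$ and $B\in\cB$. The Steinberg Lie algebra of $B$ integrates to a simply connected algebraic group $\bS(B)$. This group is a central extension
\begin{equation}\label{extension}
0\to HC_1(B)\to \bS(B)\to E_n(B)\to 1
\end{equation}
of $E_n(B)$ by the first cyclic homology group of the $K$-algebra $B$, and it receives a natural homomorphism from $St_n(R)$ (Proposition \ref{SB}). We define $\bG_B$ to be the quotient of $\bS(B)$ by the subspace of $HC_1(B)$ spanned by the image of $Z$, and we write $s_B:\Gamma\to\bG_B$ for the resulting homomorphism. Recall from \cite{CQ} that a $K$-algebra is \emph{quasi-free} if homomorphisms out of it lift along every surjection of $K$-algebras with nilpotent kernel. Clearly $R_K$ is quasi-free when $R$ is a free ring or the group ring of a free group.

For arbitrary $p$, each $M\in\cM$ gives a homomorphism $\pi_M:\Gamma\to SL(M^n)$. We write $L(\lambda)$ for the irreducible rational representation of $SL(M^n)$ with highest weight $\lambda$. A dominant weight is \emph{restricted} if $p=0$, or if $p>0$ and its coefficients with respect to the fundamental weights are less than $p$. Finally, let $\Sigma$ be the set of isomorphism classes of those irreducible representations of $\Gamma$ which, as representations of $St_n(R)$, factor through $St_n(C)$ for a finite quotient ring $C$ of $R$ whose order is invertible in $K$. The members of $\Sigma$ have finite image.

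\begin{mainthm} Let $R$ be any ring, let $n\geq 3$ and let $\Gamma$ be as above.
\begin{enumerate}[(i),leftmargin=*]
\item Suppose $p=0$. Every representation $\rho$ of $\Gamma$ has the form
\[
\rho(\gamma)=\sigma(\gamma)\,\tau(s_B(\gamma)),
\]
where $\sigma$ is a representation with finite image, $B\in\cB$, and $\tau$ is a rational representation of $\bG_B$ commuting with $\sigma$. Both $\sigma$ and $\tau\circ s_B$ are determined by $\rho$, and
\[
\Gamma^{\mathrm{alg}}\cong\widehat\Gamma\times\varprojlim_{B\in\cB}\bG_B .
\]
\item If $p=0$ and $R_K$ is quasi-free, then (i) also holds with $E_n(B)$ in place of $\bG_B$. In particular this is so for the noncommutative universal lattices.
\item Let $p$ be arbitrary. The irreducible representations of $\Gamma$ are, without repetition,
\begin{equation}\label{tensor}
\sigma\otimes\bigotimes_{M\in\cM}L(\lambda_M)\circ\pi_M ,
\end{equation}
where $\sigma\in\Sigma$ and the $\lambda_M$ are restricted weights, all but finitely many of them zero.
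\end{enumerate}
\end{mainthm}

As is usual in superrigidity theorems, the representations with finite image are not analysed further. When $p>0$ we do not classify the representations which fail to be semisimple.

The paper is arranged as follows. Section \ref{prelim} collects the properties of Steinberg groups that we need and constructs $\bS(B)$. Its first result, Proposition \ref{main prop}, extracts a ring from a representation. In Section \ref{main thm proof} we prove the main theorem in five steps, and then use it to compute $H^1(\Gamma,V)$ for every irreducible $V$ in characteristic $0$. Section \ref{prop proof} contains the proof of Proposition \ref{main prop}.

Let us review what was known. For $R=\Z$, part (i) is the superrigidity theorem of \cite[Section 16]{BMS}, which Steinberg \cite{steinberg2} derived directly from the elementary relations. When $R$ is a field, part (iii) comes down to theorems of Steinberg \cite{steinberg1} and of Borel and Tits \cite{BT}, and we use these. Shenfeld \cite{shenfeld} described the semisimple complex representations of $SL_n(\Z[t_1,\ldots,t_k])$. Kassabov and Sapir \cite{KS} attached an algebraic ring to a representation of $E_n(R)$, and used it to show that $E_n(\Z\langle t_1,t_2\rangle)$ is not linear. Rapinchuk \cite{rapinchuk1} developed their method for Chevalley groups over commutative rings. He described a representation on a subgroup of finite index when the Zariski closure of its image is reductive, and, for $p=0$, when that closure has commutative unipotent radical or the ring is semilocal. He later treated finite dimensional division algebras \cite{rapinchuk2} and certain coordinate rings of curves \cite{rapinchuk3}; see \cite{BR} for positive characteristic. Tensor product theorems for functors on additive categories, with applications to linear groups, are proved in \cite{DTV}.

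In general Rapinchuk's method determines a representation only modulo a central subgroup, and the hypotheses just listed serve to remove that ambiguity. We keep the centre and compute it, by passing to the Steinberg Lie algebra of Kassel and Loday \cite{KL}. This is why part (i) needs no hypothesis on either the ring or the representation.

\section{Preliminaries: some properties of $St_n$}\label{prelim}

Recall that $St_n(R)$ has generators $x_{ij}(r)$, where $1\leq i\neq j\leq n$ and $r\in R$, and defining relations
\begin{enumerate}[(a)]
\item $x_{ij}(r)x_{ij}(s)=x_{ij}(r+s)$,
\item $[x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)$ if $i\neq k$,
\item $[x_{ij}(r),x_{kl}(s)]=1$ if $i\neq l$ and $j\neq k$.
\end{enumerate}
Here $[g,h]=ghg^{-1}h^{-1}$. The image of $x_{ij}(r)$ in $E_n(R)$ is the elementary matrix $e_{ij}(r)$.

An \emph{algebraic ring} is a commutative algebraic group $A$, written additively, with a morphism $A\times A\to A$ which makes it a ring. The following proposition lets us replace $R$ by such a ring. Its first part is essentially the construction of \cite{KS} and \cite{rapinchuk1, rapinchuk2}; the Steinberg relations are used in a similar way in \cite{EM} to recover a ring from a deformation. The other two parts belong to the theory of algebraic rings begun in \cite{greenberg}. As we need noncommutative and disconnected rings in every characteristic, we give a full proof in Section \ref{prop proof}.

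\begin{proposition}\label{main prop}\mbox{}
\begin{enumerate}[(i),leftmargin=*]
\item Let $\rho:St_n(R)\to GL(V)$ be a representation. There are an algebraic ring $A$, a ring homomorphism $f:R\to A$ with dense image and a representation $\widetilde\rho:St_n(A)\to GL(V)$ such that $\rho=\widetilde\rho\circ St_n(f)$ and each of the maps $y_{ij}:a\mapsto\widetilde\rho(x_{ij}(a))$ is an injective homomorphism of algebraic groups.
\item Every algebraic ring is a product $C\times B$ of algebraic rings, where $C$ is finite of order invertible in $K$, and $B$ is a finite dimensional $K$-algebra if $p=0$ and is killed by a power of $p$ if $p>0$.
\item Every algebraic ring is semilocal. If it has no non-zero ideal of square zero then it is isomorphic, as an algebraic ring, to a finite product $\prod_i M_{d_i}(K_i)$ in which each $K_i$ is either $K$ or a finite field.
\end{enumerate}
\end{proposition}

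Next come some facts about $St_n$ as an abstract group.

\begin{proposition}\label{steinberg}\mbox{}
\begin{enumerate}[(i),leftmargin=*]
\item The group $St_n(R)$ is perfect, and $St_n(R_1\times R_2)=St_n(R_1)\times St_n(R_2)$.
\item If $A$ is semilocal then $K_2(n,A)$ is central in $St_n(A)$.
\item If $C$ is a finite ring then $St_n(C)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Perfectness follows from relation (b). The inclusions of $R_1$ and $R_2$ in $R_1\times R_2$ induce homomorphisms of Steinberg groups, which are split by the projections and whose images generate. So it is enough to see that $x_{ij}((r,0))$ commutes with $x_{kl}((0,s))$. This is clear from (b) and (c) unless $(k,l)=(j,i)$. In that case choose $h\neq i,j$ and use $x_{ji}((0,s))=[x_{jh}((0,s)),x_{hi}((0,1))]$.

A semilocal ring has stable rank one. For such a ring and $n\geq 3$, the map from $K_2(n,A)$ to the stable group $K_2(A)$ is injective (\cite{vdK}, \cite{ST}). Hence $St_n(A)$ embeds in the stable Steinberg group, where $K_2(A)$ is central by \cite[Theorem 5.1]{milnor}. This gives (ii). In (iii) the group is perfect and its centre has finite index, so it is finite by Schur's theorem.
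\end{proof}

If $k$ is a field then $E_n(M_d(k))=SL_{nd}(k)$, since every elementary matrix of size $nd$ is either a block elementary matrix or a commutator of two of them. For these groups we have the following classical results; see \cite[Theorems 1.1 and 1.3]{steinberg1} and \cite[Th\'eor\`eme 10.3]{BT}. By a \emph{power of Frobenius} we mean a map $t\mapsto t^{p^e}$ with $e\geq 0$ if $p>0$, and the identity if $p=0$.

\begin{proposition}\label{fields} Let $k$ be $K$ or a finite subfield of $K$, and let $N\geq 3$.
\begin{enumerate}[(i),leftmargin=*]
\item Every irreducible projective representation of the abstract group $SL_N(k)$ over $K$ comes from a linear representation $\bigotimes_{j=1}^r L(\lambda_j)\circ\varphi_j$, where the $\lambda_j$ are restricted and the $\varphi_j:k\to K$ are field embeddings.
\item Fix distinct embeddings $\varphi_1,\ldots,\varphi_r$ which are restrictions of powers of Frobenius. As the restricted weights $\lambda_j$ vary, these tensor products are irreducible and pairwise non-isomorphic. If $p>0$ then $L(\sum_e p^e\mu_e)$, for restricted $\mu_e$, is the tensor product of the $e$-th Frobenius twists of the $L(\mu_e)$.
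\end{enumerate}
\end{proposition}

\emph{In the rest of this section $p=0$.} For a $K$-algebra $B$, the Steinberg Lie algebra $\fst_n(B)$ is generated over $K$ by symbols $X_{ij}(b)$ which are $K$-linear in $b\in B$, subject to
\begin{equation}\label{lie relations}
[X_{ij}(a),X_{jk}(b)]=X_{ik}(ab)\ \ (i\neq k),\qquad [X_{ij}(a),X_{kl}(b)]=0\ \ (i\neq l,\ j\neq k).
\end{equation}
It is perfect, and it maps onto the derived Lie algebra $\fsl_n(B)$ of $M_n(B)$. The kernel is central and is naturally isomorphic to $HC_1(B)$ (see \cite{KL}, and \cite{GS} for the statement for all $n\geq 3$). Explicitly, $HC_1(B)$ is the kernel of
\begin{equation}\label{HC1}
\Lambda^2_K B\,/\,\langle ab\wedge c+bc\wedge a+ca\wedge b\rangle\longrightarrow B,\qquad a\wedge b\mapsto ab-ba .
\end{equation}

\begin{proposition}\label{SB} Let $B$ be a finite dimensional $K$-algebra. There is a connected algebraic group $\bS(B)$, functorial in $B$ and with Lie algebra $\fst_n(B)$, such that:
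\begin{enumerate}[(i),leftmargin=*]
\item every finite dimensional representation of $\fst_n(B)$ is the differential of a rational representation of $\bS(B)$;
\item $x_{ij}(b)\mapsto\exp X_{ij}(b)$ defines a surjective homomorphism $St_n(B)\to\bS(B)$;
\item there is a central extension (\ref{extension}) of algebraic groups in which $HC_1(B)$ is a vector group and $\exp X_{ij}(b)$ maps to $e_{ij}(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Lie algebra $\fst_n(B)$ is finite dimensional. Let $\mathfrak{s}\ltimes\fr$ be a Levi decomposition of it. By perfectness $\fr=[\fst_n(B),\fr]$, so $\fr$ acts nilpotently in every finite dimensional representation. Take $\bS(B):=S\ltimes U$, where $S$ is the simply connected semisimple group with Lie algebra $\mathfrak{s}$ and $U$ is the unipotent group with Lie algebra $\fr$. Then (i) holds, and it implies functoriality.

For $k\neq i,j$, the element $X_{ij}(b)=[X_{ik}(b),X_{kj}(1)]$ commutes with $X_{ik}(b)$. By Jacobson's lemma it acts nilpotently in every finite dimensional representation, so its exponential is defined. The Campbell--Hausdorff formula turns linearity and the relations (\ref{lie relations}) into the relations (a), (b), (c). The closed connected subgroups $\exp X_{ij}(B)$ generate a closed connected subgroup whose Lie algebra contains every $X_{ij}(b)$. This proves (ii).

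Integrating the action of $\fst_n(B)$ on $B^n$ gives a homomorphism which sends $\exp X_{ij}(b)$ to $e_{ij}(b)$. Its image is $E_n(B)$ and its kernel has Lie algebra $HC_1(B)$. Let $J$ be the radical of $B$ and write $B/J=\prod M_{d_i}(K)$. The kernel of $\fst_n(B)\to\fsl_n(B/J)=\bigoplus\fsl_{nd_i}(K)$ is nilpotent, so it equals $\fr$. Therefore $S\to E_n(B/J)=\prod SL_{nd_i}(K)$ is an isogeny onto a simply connected group, and hence an isomorphism. It follows that the kernel of $\bS(B)\to E_n(B)$ lies in $U$. It is thus connected, and equal to $\exp HC_1(B)$.
\end{proof}

We shall use repeatedly that, in characteristic $0$, the Zariski closure of an additive subgroup of a finite dimensional vector space is its linear span. For instance, $\bG_B$ is the quotient of $\bS(B)$ by the closure of the image of $Z$.

\section{Proof of the main theorem}\label{main thm proof}

We regard representations of $\Gamma$ as representations of $St_n(R)$ which are trivial on $Z$. In Steps 1--3, which prove parts (i) and (ii), we have $p=0$. Steps 4 and 5 prove part (iii), and there $p$ is arbitrary.

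\begin{proof}[Step 1] We construct the factorisation in part (i). Let $\rho:\Gamma\to GL(V)$ be given, and take $f:R\to A=C\times B$ and $\widetilde\rho$ from Proposition \ref{main prop}. The image of $R$ is dense in the $K$-algebra $B$, so $B\in\cB$. By Proposition \ref{steinberg} we have $St_n(A)=St_n(C)\times St_n(B)$, and the first factor is finite. Let $\sigma$ be the composite of $St_n(R)\to St_n(C)$ with $\widetilde\rho$.

The restriction of $y_{ij}$ to the vector group $B$ is a homomorphism of algebraic groups. Hence $y_{ij}(b)=\exp Y_{ij}(b)$ for a $K$-linear map $Y_{ij}:B\to\End(V)$ with nilpotent values. For $i\neq k$, $a,b\in B$ and $s,t\in K$, relation (b) reads
\[
[\exp sY_{ij}(a),\exp tY_{jk}(b)]=\exp stY_{ik}(ab).
\]
Comparing coefficients of $st$ gives $[Y_{ij}(a),Y_{jk}(b)]=Y_{ik}(ab)$ in the Lie algebra $\End(V)$. In the same way (c) gives the second relation in (\ref{lie relations}). So $X_{ij}(b)\mapsto Y_{ij}(b)$ is a representation of $\fst_n(B)$, and it integrates to a rational representation $\tau$ of $\bS(B)$.

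We have $\tau(\exp X_{ij}(b))=y_{ij}(b)$. By Proposition \ref{SB}(ii) the image of $\tau$ is therefore $\widetilde\rho(St_n(B))$, which commutes with $\sigma$. Writing $\widetilde s_B$ for the map $St_n(R)\to\bS(B)$, we obtain $\rho=\sigma\cdot(\tau\circ\widetilde s_B)$.

It remains to pass to $\Gamma$. If $z\in Z$ then $\widetilde s_B(z)$ lies in the vector group $HC_1(B)$. So $\tau(\widetilde s_B(z))=\sigma(z)^{-1}$ is both unipotent and of finite order, and must be the identity. Hence $\sigma$ factors through $\Gamma$ and $\tau$ factors through $\bG_B$.
\end{proof}

\begin{proof}[Step 2] Let $F$ be a finite quotient of $\Gamma$ and let $B\in\cB$. We claim that $\Gamma\to F\times\bG_B$ has dense image. The image of $R$ spans $B$, so the closure of $s_B(\Gamma)$ contains the image of each $\exp X_{ij}(B)$, and is all of $\bG_B$. Since $\bG_B$ is connected, every subgroup of finite index in $\Gamma$ also has dense image in $\bG_B$. Applying this to the kernel of $\Gamma\to F$ proves the claim.

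The groups $F\times\bG_B$ thus belong to the inverse system which defines $\Gamma^{\mathrm{alg}}$, and by Step 1 they are cofinal in it. This gives the formula for $\Gamma^{\mathrm{alg}}$. Two factorisations of the same $\rho$ give two rational representations of a common $F\times\bG_B$. These agree on a dense subgroup, so they are equal, and so are their restrictions to $F$ and to $\bG_B$. Part (i) follows.
\end{proof}

\begin{proof}[Step 3] For part (ii) we need to know that cyclic homology can be killed by a nilpotent thickening.

\begin{lemma}\label{thickening} Let $B$ be a finite dimensional $K$-algebra. There is a surjection $B'\to B$ of finite dimensional $K$-algebras, with nilpotent kernel, which induces the zero map $HC_1(B')\to HC_1(B)$.
\end{lemma}

\begin{proof}
Write $B=B_0\oplus J$, where $J$ is the radical and $B_0$ is a semisimple subalgebra, and choose $m\geq 1$ with $J^m=0$. Let $T=\bigoplus_{d\geq 0}T_d$ be the tensor algebra of the bimodule $J$ over $B_0$. The natural surjection $T\to B$ kills $T_{\geq m}$, and its kernel lies in $T_{\geq 1}$. We take $B':=T/T_{\geq 2m}$.

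As $B_0$ is separable, $HC_1(B_0)=0$ and
\[
0\to T\otimes_{B_0}J\otimes_{B_0}T\to T\otimes_{B_0}T\to T\to 0
\]
is a projective resolution of $T$ as a bimodule. Hence the Hochschild homology group $HH_2(T)$ vanishes. For a non-negatively graded algebra in characteristic $0$, the part of $HC_1$ of positive degree embeds in $HH_2$ (\cite[Theorem 4.1.13]{loday}). Therefore $HC_1(T)=0$.

The description (\ref{HC1}) shows that $HC_1(B')$ is graded and agrees with $HC_1(T)$ in degrees less than $2m$. So each of its elements is represented by a sum of terms $a\wedge b$ with $a,b$ homogeneous and $\deg a+\deg b\geq 2m$. In such a term one of $a$, $b$ has degree at least $m$, and so maps to $0$ in $B$.
\end{proof}

Suppose now that $R_K$ is quasi-free. Let $B\in\cB$ and take $B'$ from the lemma. By (\ref{extension}), the map $\bS(B')\to\bS(B)$ factors through a homomorphism of algebraic groups $E_n(B')\to\bS(B)$. Lift $R_K\to B$ to $B'$, and let $B''\in\cB$ be the image of the lift. The composite
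\[
\Gamma\to E_n(B'')\hookrightarrow E_n(B')\to\bS(B)\to\bG_B
\]
agrees with $s_B$ on the generators $x_{ij}(r)$, and hence equals $s_B$. Thus $\tau\circ s_B$ in Step 1 comes from a rational representation of $E_n(B'')$ commuting with $\sigma$. The argument of Step 2 applies equally to the groups $F\times E_n(B'')$, and part (ii) follows.
\end{proof}

\begin{proof}[Step 4] We show that an irreducible representation $\rho$ of $\Gamma$ has the form (\ref{tensor}). Take $A=C\times B$ and $\widetilde\rho$ from Proposition \ref{main prop}. Then $\widetilde\rho$ is an irreducible representation of $St_n(C)\times St_n(B)$, so it is a tensor product $\sigma\otimes\rho'$ of irreducible representations of the two factors. By Proposition \ref{main prop}, the map $b\mapsto\rho'(x_{ij}(b))$ is injective on $B$ and takes unipotent values. Moreover $B$ is semilocal, so $K_2(n,B)$ is central and acts by scalars.

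Let $I$ be an ideal of $B$ with $I^2=0$. Let $u$ and $v$ be images under $\rho'$ of conjugates of elements $x_{ij}(b)$, $x_{kl}(b')$ with $b,b'\in I$. The images of these conjugates in $E_n(B)$ lie in the abelian group $1+M_n(I)$. So $uvu^{-1}=cv$ for a scalar $c$, and $c=1$ because $v$ is unipotent. All such operators therefore commute. Being unipotent they have a non-zero space of common fixed vectors, and this space is a subrepresentation. Hence they are all trivial, and $I=0$.

Proposition \ref{main prop}(iii) now gives $B=\prod M_{d_i}(K_i)$, where each $K_i$ can be identified with $K$ or a finite subfield of $K$. Accordingly $\rho'=\bigotimes\rho_i$, where $\rho_i$ is an irreducible representation of $St_n(M_{d_i}(K_i))$. It induces an irreducible projective representation of $SL_{nd_i}(K_i)$. Proposition \ref{fields}(i) therefore describes $\rho_i$ up to twisting by a character, and the character is trivial by perfectness.

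Let $\varphi:K_i\to K$ be an embedding, and let $R$ act on $K^{d_i}$ through $R\to M_{d_i}(K_i)\to M_{d_i}(K)$. The image of $R$ in $M_{d_i}(K_i)$ is dense, so it contains a $K_i$-basis, and $\varphi$ carries this to a $K$-basis of $M_{d_i}(K)$. Thus $K^{d_i}$ is a simple $R_K$-module. We have shown that
\[
\rho\cong\sigma\otimes\bigotimes_{j=1}^r L(\lambda_j)\circ\pi_{M_j}
\]
with restricted $\lambda_j$ and $M_j\in\cM$. Since $\rho$ and the $\pi_{M_j}$ are trivial on $Z$, so is $\sigma$; that is, $\sigma\in\Sigma$.

We still have to make the $M_j$ distinct. Suppose that $M_j\cong M_{j'}$ with $j\neq j'$. Then $L(\lambda_j)\otimes L(\lambda_{j'})$ must be irreducible, so it is $L(\lambda_j+\lambda_{j'})$. If $\lambda_j+\lambda_{j'}$ is restricted we merge the two factors. This lowers $r$ and does not change the sum of all the coefficients of all the weights. Otherwise we use the last statement of Proposition \ref{fields}(ii) to replace the two factors by factors with restricted weights, attached to Frobenius twists of $M_j$. This lowers the sum of the coefficients. So the process stops, and it leaves an expression (\ref{tensor}).
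\end{proof}

\begin{proof}[Step 5] Lastly we show that the representations (\ref{tensor}) are irreducible and pairwise non-isomorphic. Any two of them involve only finitely many modules $M_1,\ldots,M_r\in\cM$, and their first factors come from a common finite quotient $C$ of $R$ whose order $m$ is invertible in $K$.

Let $B$ be the Zariski closure of the image of $R$ in $\prod_j\End_K(M_j)$; it is an algebraic ring. By Burnside's theorem the image of $R$ spans each $\End_K(M_j)$. An ideal of $B$ of square zero therefore spans an ideal of square zero in each $\End_K(M_j)$, and so it is zero. Hence $B=\prod M_{d_i}(K_i)$ as in Proposition \ref{main prop}(iii).

The centre of $B$ acts on $M_j$ by scalars. So $B$ acts on $M_j$ through a single factor $M_{d_i}(K_i)$, and $K_i$ acts through an embedding $\varphi_j:K_i\to K$. It follows that $M_j$ is the module $K^{d_i}$ defined by $\varphi_j$, and in particular distinct $j$ give distinct pairs $(i,\varphi_j)$. If $K_i=K$ then $\varphi_j$ is a polynomial map, and hence a power of Frobenius. If $K_i$ is finite we identify it with a subfield of $K$, and then $\varphi_j$ is the restriction of a power of Frobenius. By Proposition \ref{fields}(ii), the representations $\sigma\otimes\bigotimes_j L(\lambda_j)$ of the group
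\[
St_n(C)\times E_n(B)=St_n(C)\times\prod_i SL_{nd_i}(K_i)
\]
are irreducible and pairwise non-isomorphic.

These are restrictions of rational representations of the algebraic group $St_n(C)\times\prod_j SL(M_j^n)$. So it suffices to show that the closure of the image of $St_n(R)$ in this group contains $St_n(C)\times E_n(B)$. Multiplication by $m$ is bijective on $B$, so $mR$ has dense image in $B$. The elements $x_{kl}(mr)$ then show that the closure contains $1\times e_{kl}(B)$, and hence $1\times E_n(B)$. It also maps onto $St_n(C)$. This completes the proof of the main theorem.
\end{proof}

We record two consequences. For $M,N\in\cM$, let $V_{M,N}$ be the $\Gamma$-module $\Hom_K(M^n,N^n)$ if $M\neq N$, and the space of endomorphisms of $M^n$ of trace $0$ if $M=N$. The second statement below should be compared with the computation of extensions for current Lie algebras in \cite{kodera}.

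\begin{corollary}\label{consequences} Suppose $p=0$.
\begin{enumerate}[(i),leftmargin=*]
\item Every representation of a subgroup of finite index in $\Gamma$ agrees, on a smaller subgroup of finite index, with $\tau\circ s_B$ for some $B\in\cB$ and some rational representation $\tau$ of $\bG_B$.
\item We have $H^1(\Gamma,V_{M,N})\cong\Ext^1_{R_K}(M,N)$, and $H^1(\Gamma,V)=0$ for every other irreducible representation $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), induce the representation to $\Gamma$ and apply the main theorem. The original space is stable under a subgroup of finite index on which $\sigma$ is trivial. That subgroup has dense image in $\bG_B$, so the space is stable under $\tau$.

For (ii), note first that the $V_{M,N}$ are irreducible and pairwise non-isomorphic. This follows from part (iii) of the main theorem, since $M^n$ is not self-dual as a representation of $SL(M^n)$. Let $\fr_B$ be the radical of $\fst_n(B)$ and put $\fa_B:=\fr_B/[\fr_B,\fr_B]$. This is a semisimple module, and it has no trivial summand because $\fst_n(B)$ is perfect. In particular $HC_1(B)\subseteq[\fr_B,\fr_B]$, so $\fa_B$ is also the abelianisation of the unipotent radical of $\bG_B$. Now $H^1(\Gamma,V)$ classifies the extensions of the trivial representation by $V$. By the main theorem, and since reductive groups have no higher rational cohomology in characteristic $0$, for irreducible $V$ we get
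\[
H^1(\Gamma,V)=\varinjlim_{F,B}H^1(F\times\bG_B,V)=\varinjlim_B\Hom_\Gamma(\fa_B,V).
\]

Let $J$ be the radical of $B$. The ideal $[\fr_B,\fr_B]$ contains every $X_{ij}(J^2)$, so $\fa_B=\fa_{B/J^2}$. If $J^2=0$ then $\fr_B/HC_1(B)=\fsl_n(B)\cap M_n(J)$ is abelian, so it equals $\fa_B$; and it contains $[\fsl_n(B),M_n(J)]$. Thus in general $\fa_B$ is, functorially in $B\in\cB$, the sum of the non-trivial isotypic components of $M_n(J/J^2)$. As a bimodule, $J/J^2=\bigoplus\Hom_K(M,N)\otimes\Ext^1_B(M,N)^*$, the sum being over pairs of simple $B$-modules. Hence
\[
\fa_B=\bigoplus_{M,N}V_{M,N}\otimes\Ext^1_B(M,N)^* .
\]
The result follows, because $\varinjlim_B\Ext^1_B(M,N)=\Ext^1_{R_K}(M,N)$.
\end{proof}

\section{Proof of Proposition \ref{main prop}}\label{prop proof}

In this section $p$ is arbitrary.

\begin{proof}
\emph{Part (i):} Let $U_{ij}$ be the Zariski closure of $\rho(x_{ij}(R))$ in $GL(V)$. It is a commutative algebraic group. For distinct $i,j,k$, relation (b) shows that
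\[
g\mapsto[g,\rho(x_{jk}(1))]\qquad\text{and}\qquad g\mapsto[\rho(x_{ki}(1)),g]
\]
define morphisms $U_{ij}\to U_{ik}$ and $U_{ij}\to U_{kj}$, which send $\rho(x_{ij}(r))$ to $\rho(x_{ik}(r))$ and $\rho(x_{kj}(r))$ respectively. Since $n\geq 3$, any pair of distinct indices can be reached from any other by such moves. So for any two pairs there is a morphism $U_{ij}\to U_{kl}$ which sends $\rho(x_{ij}(r))$ to $\rho(x_{kl}(r))$ for all $r\in R$. By density it is unique and is a homomorphism, and the morphism in the opposite direction is its inverse.

Let $A$ be $U_{12}$, written additively, and let $y_{ij}:A\to U_{ij}$ be the isomorphisms just found. Put $f(r):=\rho(x_{12}(r))$. By density the commutator of an element of $U_{12}$ with an element of $U_{23}$ lies in $U_{13}$, so we can define a morphism $A\times A\to A$ by
\[
ab:=y_{13}^{-1}\bigl([y_{12}(a),y_{23}(b)]\bigr).
\]
Then $f(r)f(s)=f(rs)$. The ring axioms for $A$, with identity $f(1)$, and the relations (a), (b), (c) for the elements $y_{ij}(a)$ are closed conditions. They hold for arguments in the dense subset $f(R)$, and so they hold identically. We may therefore define $\widetilde\rho(x_{ij}(a)):=y_{ij}(a)$.

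\medskip\noindent\emph{Part (ii):} Let $A$ be an algebraic ring. Left and right multiplications are endomorphisms of the algebraic group $A$. They therefore preserve the identity component $A^\circ$ and its maximal torus $T$. By the rigidity of tori, the morphism $A^\circ\times T\to T$, $(a,t)\mapsto at$, does not depend on $a$; taking $a=0$ shows that it is zero. If $m$ is the index of $A^\circ$ in $A$ then $m\cdot 1\in A^\circ$, so $mT=0$ and $T=0$. Thus $A^\circ$ is unipotent.

If $p>0$ then $A^\circ$ is killed by a power of $p$, and so $A$ is killed by a positive integer. Let $B$ be the $p$-primary part of $A$ and let $C$ be the sum of the other primary parts. As $B\supseteq A^\circ$, the ring $C$ is finite.

If $p=0$ then $B:=A^\circ$ is a vector group, so it is divisible and torsion free. The torsion subgroup $C$ of $A$ is then a finite complement to $B$. Both are ideals, so $A=C\times B$ as a ring. The multiplication of $B$ is polynomial and bi-additive, and hence $K$-bilinear.

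\medskip\noindent\emph{Part (iii):} A principal one-sided ideal of $A$ is the image of an endomorphism of the algebraic group $A$, so it is closed. Hence $A$ satisfies the descending chain condition on principal left ideals and on principal right ideals. A ring with this property is semilocal, and it is semisimple if it has no non-zero ideal of square zero (\cite[(23.20) and (10.24)]{lam}).

In the latter case $A=\prod M_{d_i}(D_i)$, where each $D_i=e_iAe_i$ is a division ring cut out by an idempotent $e_i$. Each $D_i$ is closed in $A$. The isomorphism and its inverse are given by multiplying by matrix units and adding, so they are morphisms. It remains to show that an infinite algebraic division ring $D$ is isomorphic to $K$.

The identity component of $D$ is a non-zero ideal, so $D$ is connected. It is unipotent by the proof of (ii). Like any affine algebraic monoid, the multiplicative monoid of $D$ has a faithful rational representation (\cite[Theorem 3.15]{putcha}). The determinant of this representation is a regular function on $D$. It is non-zero on the units, and it vanishes at $0$, which acts as an idempotent other than the identity. A single point is thus a hypersurface in $D$, and so $\dim D=1$. We may therefore identify the algebraic group $D$ with the additive group of $K$, in such a way that the identity of the ring $D$ is $1\in K$. Left multiplication by $a\neq 0$ is an automorphism of this algebraic group, so it is multiplication by a scalar. The scalar is $a$, because $1$ is sent to $a$. Hence $D=K$.
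\end{proof}

\begin{remark} The central extensions cannot be left out of part (i) of the main theorem. Let $p=0$, $R=\Z[s,t]/(s,t)^2$ and $\Gamma=St_n(R)$. Then $B=R_K$ is the largest member of $\cB$, and by (\ref{HC1}) the space $HC_1(B)$ is one dimensional, spanned by $s\wedge t$. So the identity component $\bS(B)$ of $\Gamma^{\mathrm{alg}}$ has larger dimension than $E_n(B)$.

The assumption $n\geq 3$ is needed as well. The groups $\bG_B$ are perfect, so Corollary \ref{consequences}(i) shows that no subgroup of finite index in $\Gamma$ maps onto $\Z$. On the other hand, $E_2(\Z)=SL_2(\Z)$ has a non-trivial free subgroup of finite index.
\end{remark}

\end{document}
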